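\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]{\renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
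\newcommand{\mf}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title{The rational homotopy type of tropical moduli spaces of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link of $A_g[m]^\trop$, the tropical moduli space of principally polarized abelian varieties with level $m$ structure, is formal for all $g\ge3$ and all $m$. The link has the real homotopy type of a wedge of closed oriented manifolds for every $m\geq 3$ if and only if $g$ is a prime, twice a prime, $8$, or $9$. In these cases it is a wedge of spheres and copies of one connected sum of products of two spheres, whose summands are counted by cusp forms. The proofs rest on a calculation of the interior cohomology of congruence subgroups of $\SL_g(\Z)$.
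\end{abstract}

\maketitle

\section{Introduction}

We study the homotopy type of the link $LA_g[m]^\trop$ of the tropical moduli space of principally polarized abelian varieties with level $m$ structure. This link is the boundary complex of a toroidal compactification of $\cA_g[m]$, and its reduced cohomology in degree $i-1$ is $W_0H^i_c(\cA_g[m];\Q)$ \cite{ABBCV25}. Assaf--Brandt--Bruce--Chan--Vlad proved that for $g=2$ and $m\ge3$ it is homotopy equivalent to a wedge of circles and copies of the modular curve $X(m)$ \cite[Theorem 5.10]{ABBCV26}. They asked for analogous descriptions when $g\ge3$.

We take up this question in rational homotopy theory. Earlier work in higher genus, such as \cite{BBCMMW,Brown,BCGP,PP}, concerns the cohomology groups and the operations relating different values of $g$. A homotopy type depends also on cup products and on higher operations such as Massey products. Our first result says that the higher operations carry no information.

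\begin{restated}{\ref{thm:formal}}
For $g\ge3$ and $m\ge1$, the space $LA_g[m]^\trop$ is simply connected and formal. Every product of three rational cohomology classes of positive degree is zero.
\end{restated}

So the rational homotopy type is determined by the cohomology ring. To describe the ring, set
\[
X_g[m]=\SL_g(\Z)[m]\backslash \SL_g(\R)/\SO(g),\qquad n=\dim X_g[m]=\tbinom{g+1}{2}-1 .
\]
For $m\ge3$, the open stratum of the link consists of
\[
\pi_{g,m}=\tfrac12\,\phi(m)\,m^{g(g+1)/2}\prod\nolimits_{p\mid m}\prod\nolimits_{i=1}^g(1+p^{-i})
\]
copies of $X_g[m]$, where $\phi$ is Euler's function \cite{ABBCV25}. The \emph{interior cohomology} $H^*_!$ is the image of $H^*_c\to H^*$. Let $h_i=\dim H^i_!(X_g[m];\Q)$ for $i<n/2$, let $h_{n/2}$ be half of this dimension when $n$ is even, and form the connected sum
\[
\Sigma_{g,m}\;=\;\mathop{\#}_{i\le n/2}\,(S^i\times S^{n-i})^{\#h_i}.
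\]
The empty sum is $S^n$. For $g=2$ this is the surface $X(m)$. The next theorem determines exactly how far the description in genus $2$ extends.

\begin{restated}{\ref{thm:main}}
Let $g\ge3$.
\begin{enumerate}
\item[(a)] Suppose $g$ is a prime, twice a prime, $8$, or $9$. For every $m\ge3$ there is a real homotopy equivalence
\[
LA_g[m]^\trop\;\simeq\;\Bigl(\bigvee_{i=1}^{\pi_{g,m}}\Sigma_{g,m}\Bigr)\vee\Bigl(\bigvee_j S^{n_j}\Bigr)
\]
for finitely many integers $2\le n_j<n$. If $g\not\equiv1 \pmod 8$, there is such a rational homotopy equivalence.
\item[(b)] For every other $g$ there is an $m_0\ge 3$ such that, whenever $m_0\mid m$, the real cohomology ring of $LA_g[m]^\trop$ is not that of any wedge of closed oriented manifolds.
\end{enumerate}
\end{restated}

The first value of $g$ in (b) is $12$. For $g=3$ we also count the spheres (Corollary~\ref{cor:g3}). Without level structure, we find that $LA_g^\trop$ is rationally a wedge of spheres for $3\le g\le25$, while $LA_{33}^\trop$ is not even a wedge of closed oriented manifolds (Corollary~\ref{cor:level1}).

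\medskip

The factorizations of $g$ enter through the discrete automorphic spectrum of $\GL_g$. It consists of the Speh representations $\Speh(\tau,k)$, where $g=dk$ and $\tau$ is cuspidal on $\GL_d$ \cite{MW89}. Theorem~\ref{thm:interior} computes the contribution of each to interior cohomology. Those with $d\le2$ contribute nothing. This confines interior cohomology to the middle third of the degrees, which is the source of formality. Those with $d\ge3$ and $k\ge4$ give a nonzero cup product in degree $n-5$, which is the source of Theorem~\ref{thm:main}(b).

The case $d=1$ of Theorem~\ref{thm:interior} concerns invariant forms and is due to Franke \cite{Franke}. Brown \cite{Brown} treats these forms for odd $g$ by showing that they extend to the Borel--Serre boundary, and Proposition~\ref{prop:growth} is an analogue of his result for all Speh representations. Rohlfs--Speh \cite{RS} studied residual classes in their lowest and highest degrees, and Grobner \cite{Grobner} in a range of low degrees. See \cite{HR} for the distinction between interior and cuspidal cohomology, and \cite{Kishore} for prime $g$. On the topological side, we adapt obstruction arguments from \cite{HS,TMiller} and the inflation construction of \cite{BBCMMW}.

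\medskip

\noindent\textbf{Future directions.} For the values of $g$ in Theorem~\ref{thm:main}(b), we compute the cup product only in degrees greater than $n-g+1$ (Proposition~\ref{prop:cup}). A formula in the remaining degrees would make the real homotopy type explicit for all $g$. The numbers $h_i$ are expressed through dimensions of spaces of cusp forms, for which no closed formula is known. Our methods say nothing about torsion.

\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prelim} collects facts about the link, isotropic subspaces, and invariant forms. Section~\ref{sec:interior} computes interior cohomology. We prove formality in Section~\ref{sec:formality} and describe the homotopy type in Section~\ref{sec:homotopy}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $g\ge3$, and cohomology has rational coefficients unless stated otherwise. We write cdga for commutative differential graded algebra and $\APL$ for Sullivan's cdga of polynomial forms. A cdga, with or without unit, is \emph{formal} if a chain of quasi-isomorphisms joins it to its cohomology. A space is formal if its $\APL$ is. Two spaces are real homotopy equivalent if their cdgas $\APL\otimes\R$ are joined by such a chain.

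\subsection{The link and its open stratum}
We follow \cite[Section 2]{ABBCV26}. A \emph{subspace} of $\Z^{2g}$ or $(\Z/m\Z)^{2g}$ is a free direct summand. Let $\widetilde L$ be the set of nonzero positive semi-definite elements of $\Sym^2(\R^{2g})$, up to scaling, whose image is $W_\R$ for an isotropic subspace $W\subset\Z^{2g}$. We call $W$ the \emph{support}. An admissible collection makes $\widetilde L$ a polyhedral complex, and
\[
L:=LA_g[m]^\trop=\widetilde L/\Gamma[m],\qquad \Gamma[m]=\Sp_{2g}(\Z)[m].
\]
We will use that a rational polyhedral cone of forms supported in $W$ is covered by finitely many cones of the collection \cite[Chapter II]{AMRT}.

Let $\partial L\subset L$ be the locus where the support has rank less than $g$, and let $L^\circ=L\setminus\partial L$. For $m\ge3$, the space $L$ is a finite CW complex, $\partial L$ is a subcomplex of dimension $n-g$, and $L^\circ$ is a disjoint union of $\pi_{g,m}$ copies of the oriented manifold $X_g[m]$.

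\begin{lemma}\label{lem:pi1}
The space $L$ is simply connected for all $m\ge1$.
\end{lemma}

\begin{proof}
The forms with support contained in a given $W\neq0$ make up a convex, hence contractible, subcomplex of $\widetilde L$. These subcomplexes intersect as the subspaces do. So $\widetilde L$ is homotopy equivalent to the Tits building of $\Sp_{2g}(\Q)$, which is simply connected for $g\ge3$. By \cite{Armstrong}, $\pi_1(L)$ is the quotient of $\Gamma[m]$ by the subgroup generated by elements with fixed points. The $m$th power of the transvection along a primitive vector $v$ fixes $vv^t$, and these elements generate $\Gamma[m]$ \cite{Mennicke}.
\end{proof}

\subsection{Isotropic subspaces}
Let $m\geq 2$ and $R=\Z/m\Z$. Call a complex \emph{$c$-acyclic} if its reduced rational homology vanishes in degrees at most $c$. Let $\cT_h$ be the poset of nonzero isotropic subspaces of $R^{2h}$.

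\begin{lemma}\label{lem:building}
The poset $\cT_h$ is $(h-2)$-acyclic.
\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,h\}$, let $V_S$ be the space of complex functions on the isotropic flags whose set of ranks is $S$. The augmented cochain complex of $\cT_h$ is $\bigoplus_SV_S$, with signed inclusions as differentials. It suffices to find subspaces $U_T$ with $V_S=\bigoplus_{T\subset S}U_T$ for all $S$, because the summand of the complex belonging to $U_T$ is exact unless $T=\{1,\dots,h\}$.

If $m$ is a power of $p$, then $V_S$ is the space of vectors fixed by the level $m$ subgroup in $C^\infty(\Sp_{2h}(\Q_p)/P_S)$, for the corresponding parabolic subgroup $P_S$. The composition factors of this representation are the generalized Steinberg representations indexed by $T\subset S$, each occurring once \cite[X.4]{BW}. Let $U_T$ be a complement of $\sum_{T'\subsetneq T}V_{T'}$ in $V_T$. The $U_T$ with $T\subset S$ span $V_S$, and their dimensions add up to $\dim V_S$.

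For general $m$, we have $V_S=\bigotimes_{p\mid m}V_{S,p}$. Take $U_T$ to be the sum of the spaces $\bigotimes_pU_{T_p,p}$ with $\bigcup_pT_p=T$.
\end{proof}

Let $W\subset R^{2g}$ be isotropic of rank $t<g$. Define $B_W$ to be the simplicial complex of sets of vectors which, together with a basis of $W$, form a basis of an isotropic subspace. Then $B_{W}\subset B_{W'}$ whenever $W'\subset W$. The complex $B:=B_0$ has dimension $g-1$.

\begin{lemma}\label{lem:bases}
The complex $B_W$ is $(g-t-2)$-acyclic.
\end{lemma}

\begin{proof}
Send a simplex $\sigma$ to $f(\sigma)=W+\langle\sigma\rangle$ in the poset $\cT_{>W}\cong\cT_{g-t}$. If $V\in\cT_{>W}$ has rank $u$, then $f^{-1}(\le V)$ is the complex of partial bases of $V$ that extend a fixed basis of $W$. Since $R$ has stable rank one, the ordered version of this complex is $(u-t-2)$-connected \cite[Theorem 2.6]{vdK}, and the unordered version is a retract of it. By Lemma~\ref{lem:building}, the join $f^{-1}(\le V)*\cT_{>V}$ is $(g-t-2)$-acyclic.

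The mapping cylinder of $f$ is built from $B_W$ by coning off these joins, in order of decreasing rank. Hence $B_W$ and $\cT_{g-t}$ have the same homology in degrees at most $g-t-2$, and Lemma~\ref{lem:building} applies again.
\end{proof}

\subsection{Invariant forms}\label{sec:invariant}
Let $d,k\ge1$, and write $d=2\ell+\delta$ with $\delta\in\{0,1\}$. Embed $\GL_k(\C)^\ell\times\GL_k(\R)^\delta$ in $\GL_{dk}(\R)$, and let $\mf s=\mf s_{d,k}$ be the complexification of the space of traceless symmetric matrices in its Lie algebra. A real point of $\mf s$ consists of Hermitian $k\times k$ matrices $Z_1,\dots,Z_\ell$ and, if $\delta=1$, a real symmetric matrix $Z_0$. We have
\begin{equation}\label{eq:dims}
\dim\mf s=\tfrac12(dk^2+\delta k)-1 .
\end{equation}

Let $\Omega_{d,k}$ be the algebra of $\mathrm U(k)^\ell\times\SO(k)^\delta$-invariant elements of $\bigwedge\mf s^*$. It is the cohomology ring of a compact symmetric space. By the classical calculation of these rings, it is generated by
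\begin{itemize}
\item $x^{(b)}_i=\tr(Z_b^{\,i})$, for $1\le b\le \ell$ and odd $i\le2k-1$;
\item $y_i=\tr(Z_0^{\,i})$, for $i\le 2k-1$ with $i\equiv1\pmod4$, if $\delta=1$;
\item the Pfaffian $\pf$ of $Z_0^{\,2}$, which has degree $k$, if $\delta=1$ and $k$ is even.
\end{itemize}
Here each $Z_b$ is viewed as a matrix of $1$-forms, and one generator of degree $1$ is discarded because of the trace condition. All generators have square zero, and the squarefree monomials are a basis. Let $\int\colon\Omega_{d,k}\to\C$ be the projection onto the top degree. The pairing $\int\xi\wedge\overline{\xi'}$ is perfect.

\begin{definition}\label{def:J}
Set $J_{d,1}=\Omega_{d,1}$. For $k\ge2$, let $J_{d,k}\subset\Omega_{d,k}$ be the ideal generated by all $x^{(b)}_{2k-1}$ and, when $\delta=1$, also by
\[
y_{2k-1}\ \ (k\text{ odd}),\qquad \pf\ \ (k=2),\qquad \pf\wedge y_{2k-3}\text{ and all }\pf\wedge x^{(b)}_{2k-3}\ \ (k\ge4\text{ even}).
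\]
\end{definition}

For a decomposition $k=k_1+k_2$ into positive integers, let $\mf s(k_1,k_2)\subset\mf s$ be the subspace where all $Z_b$ are block diagonal of this shape. It contains $\mf s_{d,k_1}\oplus\mf s_{d,k_2}$ with codimension one.

\begin{lemma}\label{lem:J}
Elements of $J_{d,k}$ vanish on every $\mf s(k_1,k_2)$. Conversely, if $\xi\in\Omega_{d,k}$ vanishes on every $\mf s_{d,k_1}\oplus\mf s_{d,k_2}$, then $\xi\in J_{d,k}$.
\end{lemma}

\begin{proof}
We may assume $k\ge2$. By the Amitsur--Levitzki theorem, $\tr(Z^i)$ vanishes on $k'\times k'$ matrices when $i\ge2k'$. The Pfaffian vanishes when the blocks have odd size. This proves the first assertion.

The generators $x^{(b)}_i,y_i$ with $i\le2k-3$ restrict to distinct generators of $\Omega_{d,k-1}$. So a form $\xi$ vanishing on $\mf s_{d,k-1}$ lies in the ideal generated by the other generators. That ideal is $J_{d,k}$ unless $\delta=1$ and $k\ge4$ is even. In this last case, $\xi\equiv\pf\wedge\xi_0$ modulo $J_{d,k}$, where $\xi_0$ is a polynomial in the $x^{(b)}_i,y_i$ with $i\le2k-5$. Restrict to the sum of $\mf s_{d,k-2}$ and the traceless symmetric $2\times2$ matrices in the last block of $Z_0$. The result is $(\pf\wedge\xi_0)\otimes\pf$, so $\xi_0=0$.
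\end{proof}

\section{Interior cohomology of \texorpdfstring{$X_g[m]$}{Xg[m]}}\label{sec:interior}

Let $G=\GL_g$, $K=\mathrm O(g)$, and $K^\circ=\SO(g)$. Gothic letters denote complexified Lie algebras, taken modulo scalar matrices. We identify $\mf g/\mf k$ with the space $\mf p$ of traceless symmetric matrices. For a compact open subgroup $K_f\subset G(\A_f)$, put
\[
Y=G(\Q)\backslash G(\A)/\R_{>0}K^\circ K_f .
\]
We have $Y=X_g[m]$ when $K_f$ is the group $K_m$ of matrices in $G(\widehat\Z)$ congruent to $\mathrm{diag}(*,1,\dots,1)$ modulo $m$. In the proofs we assume that $K_f$ is neat, so that $Y$ is an oriented manifold. The general case follows by taking invariants under a finite group.

Let $\cH$ be the space of complex square-integrable harmonic forms on $Y$, with the nondegenerate pairing $(h,h')=\int_Yh\wedge\overline{h'}$. Our plan is to define a subspace $\cJ\subset\cH$ using the ideals $J_{d,k}$, and to show that the exact forms in $\cH$ are precisely $\cJ^\perp$.

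\subsection{Speh representations}
Let $\cS(d,k)$ be the set of unitary cuspidal representations of $\GL_d(\A)$ with infinitesimal character $k\cdot(\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2)$. By \cite{BG} and \cite{MW89}, the space $\cH$ is finite-dimensional and is an orthogonal sum
\begin{equation}\label{eq:harmonic}
\cH=\bigoplus_{dk=g}\ \bigoplus_{\tau\in\cS(d,k)}C(\Pi_\infty)\otimes\Pi_f^{K_f},\qquad \Pi=\Speh(\tau,k).
\end{equation}
Here $C(V)=\Hom_{K^\circ}(\bigwedge\mf p,V)$ denotes the complex computing $(\mf g,K^\circ)$-cohomology. Fix one such $\Pi$.

Let $z\in\sqrt{-1}\,\mf{so}(g,\R)$ be block diagonal, with $k$ equal blocks having eigenvalues $d-1,d-3,\dots,1-d$. Let $\mf q=\mf l\oplus\mf u$ be the sum of its zero and positive eigenspaces on $\mf g$. Then $\mf l\cap\mf p$ is the space $\mf s=\mf s_{d,k}$, and by \eqref{eq:dims},
\begin{equation}\label{eq:r}
r_{d,k}:=\dim(\mf u\cap\mf p)=\tfrac12(n-\dim\mf s)=\tfrac14(g^2+g-gk-\delta k).
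\end{equation}
Choose a generator $\ee$ of the top exterior power $\det(\mf u\cap\mf p)$. Let $\kappa$ be the largest eigenvalue of $z$ on $\bigwedge\mf p$. Its eigenspace is $\ee\wedge\bigwedge\mf s$.

Call a standard parabolic subgroup $P=MN$ \emph{relevant} if its block sizes are multiples $dk_1,\dots,dk_s$ of $d$. We allow $P=G$. For relevant $P$, write $K_M=K\cap M(\R)$, let $A_P$ be the identity component of the center of $M(\R)$, and put
\[
\sigma_P=\delta_P^{1/2}\otimes\bigotimes\nolimits_i\Speh(\tau,k_i)\,|\det|^{(k_{<i}-k_{>i})/2}.
\]
Here $\delta_P$ is the modulus character, $k_{<i}=\sum_{j<i}k_j$, and $k_{>i}=\sum_{j>i}k_j$. Note that $z\in\mf k_M$, and that $\mf p\cong(\mf p\cap\mf m)\oplus\mf n$ as representations of $K_M$. We use three known facts.

\begin{enumerate}
\item[(S1)] For $\varphi\in\Pi$, the constant term $\varphi_P$ is zero unless $P$ is relevant. In that case its restriction to $M(\A)$ lies in $\sigma_P$. See \cite{MW89} and \cite[Section 4]{JL}.
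\item[(S2)] Let $k=k_1+k_2$, and let $I(s)$ be the normalized induction of
\[
\Speh(\tau,k_1)|\det|^{sk_2/2}\otimes\Speh(\tau,k_2)|\det|^{-sk_1/2}.
\]
Its Eisenstein series has a simple pole at $s=1$, and the residue maps $I(1)$ onto $\Pi$. At each place, $\Pi_v$ is the unique irreducible quotient of $I(1)_v$. See \cite{MW89,GS}.
\item[(S3)] As an $(\mf m,K_M^\circ)$-module, $\sigma_{P,\infty}$ is the direct sum of the distinct $K_M$-conjugates of the Vogan--Zuckerman module $A_{\mf q\cap\mf m}(\lambda_P)$. Here $\lambda_P$ is the character of $\mf l\cap\mf m$ on $\det(\mf u\cap\mf n)$.
\end{enumerate}

We explain (S3). The representation $\tau_\infty$ is tempered \cite[Lemme 4.9]{Clozel}, so its Speh representations are cohomologically induced from characters of the corresponding factors of $\mf l\cap\mf m$; see \cite{Speh} and \cite[Theorem 6.16]{VZ}. The character is determined by the infinitesimal character. The $i$th block of $\mf l\cap\mf m$ consists of $d$ copies of $\mf{gl}_{k_i}$, and on the $b$th copy the character is the trace multiplied by
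\[
(k-k_i)\bigl(\tfrac{d+1}2-b\bigr)+\tfrac{d-1}2(k_{>i}-k_{<i})\;=\;(d-b)k_{>i}-(b-1)k_{<i}.
\]
The right side is the weight of $\det(\mf u\cap\mf n)$. In particular, $A_P$ acts on $\sigma_P$ by $\lambda_P$.

The following observation is what controls harmonic forms near the boundary.

\begin{lemma}\label{lem:key}
If $P$ is relevant, then $z$ has an eigenvalue at least $\kappa$ on every nonzero $K_M$-stable subspace of $\sigma_{P,\infty}$.
\end{lemma}

\begin{proof}
By (S3), the subspace has nonzero projection to $A_{\mf q\cap\mf m}(\lambda_P)$. By \cite[Theorem 5.3]{VZ}, the highest weight of any $K_M^\circ$-type of this module is $\lambda_P+2\rho(\mf u\cap\mf p\cap\mf m)$ plus a sum of weights of $\mf u\cap\mf p\cap\mf m$. The value of $\lambda_P+2\rho(\mf u\cap\mf p\cap\mf m)$ at $z$ is the sum of the positive eigenvalues of $z$ on $\mf n\oplus(\mf p\cap\mf m)\cong\mf p$, which is $\kappa$.
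\end{proof}

We next describe $C(\Pi_\infty)$. Fix $\iota\in K\setminus K^\circ$, taken in the factor $\mathrm O(k)$ of the centralizer of $z$ when $d$ is odd. Then $\Pi_\infty=A_{\mf q}$ for odd $d$, and $\Pi_\infty=A_{\mf q}\oplus\iota A_{\mf q}$ for even $d$. Let $v$ be a highest weight vector of the lowest $K^\circ$-type $\mu$ of $A_{\mf q}$, and let $V_0=\mu+\iota\mu$. For odd $d$ we have $\iota\mu=\mu$. For even $d$, the highest weight of $\iota\mu$ is obtained from that of $\mu$ by negating the last coordinate, which is positive. In both cases, $\kappa$ is the largest eigenvalue of $z$ on $V_0$ and its eigenspace is $\C v$.

By \cite[Section 3]{VZ}, every $\psi\in C(\Pi_\infty)$ takes values in $V_0$. So we may define its \emph{symbol} $\xi_\psi\in\Omega_{d,k}$ by
\[
\psi(\ee\wedge\eta)=\xi_\psi(\eta)\,v\qquad(\eta\in\textstyle\bigwedge\mf s).
\]
By the same reference, the symbol is an isomorphism $C(A_{\mf q})\to\Omega_{d,k}$ lowering degrees by $r_{d,k}$. Thus $C(\Pi_\infty)$ is an orthogonal sum of $2-\delta$ copies of $\Omega_{d,k}$.

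Let $C_J\subset C(\Pi_\infty)$ be the sum of the corresponding copies of $J_{d,k}$. Call $\psi$ \emph{semi-invariant} if $\iota\psi=\pm\psi$. For odd $d$, the element $\iota$ acts on symbols, up to an overall sign, by $\pf\mapsto-\pf$. For even $d$ it exchanges the two copies. Hence $C_J$ is the span of the semi-invariant $\psi$ with $\xi_\psi\in J_{d,k}$. Define
\[
\cJ=\bigoplus\nolimits_\Pi C_J\otimes\Pi_f^{K_f}\subset\cH .
\]

\begin{lemma}\label{lem:pairing}
On $C(A_{\mf q})\otimes\Pi_f^{K_f}$ we have
\[
(\psi\otimes f,\psi'\otimes f')=c\,\langle f,f'\rangle\int\xi_\psi\wedge\overline{\xi_{\psi'}},
\]
where $c\ne0$ depends only on $\Pi$ and the degrees. If $\omega\in(\bigwedge\mf p^*)^{K^\circ}$ is homogeneous, then $\xi_{\omega\wedge\psi}=\pm\,\omega|_{\mf s}\wedge\xi_\psi$.
\end{lemma}

\begin{proof}
Up to sign, the left side is $\langle f,f'\rangle$ times the Hilbert--Schmidt inner product of $\psi$ and $\psi'\circ*$, where $*$ is the Hodge star. By Schur's lemma, this is a fixed positive multiple of the inner product of their symbols. The space $\mf u\cap\mf p$ is maximal isotropic in $\mf s^\perp$, so $*(\ee\wedge\eta)$ is a nonzero multiple of $\ee\wedge*_{\mf s}\eta$, with a factor depending only on the degree. This proves the first assertion. The second holds because $\omega$ has $z$-weight zero, so it vanishes on a wedge of vectors of $\mf q\cap\mf p$ whenever one of them lies in $\mf u$.
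\end{proof}

\subsection{Growth of harmonic forms}
The manifold $Y$ is covered by finitely many Siegel sets. Each consists of points $ua\gamma$, where $\gamma\in G(\A_f)$ is fixed, $u$ lies in a compact set of upper unipotent matrices, and $a$ is a positive diagonal matrix with $a^\alpha\ge t_0$ for all simple roots $\alpha$. Put $\|a\|=\max_\alpha a^\alpha$.

The \emph{coefficients} of a form on a Siegel set are taken in the frame given by the forms $d\log a^\alpha$ and the left-invariant forms in $u$. Borel's theorem \cite[Theorem 7.4]{Borel} says that $H^*(Y;\C)$ is computed by the forms $\beta$ such that the coefficients of $\beta$ and $d\beta$ are bounded by polynomials in $\log\|a\|$.

\begin{proposition}\label{prop:growth}
Every $h\in\cH$ has bounded coefficients. If $h\in\cJ$, its coefficients are $O(\|a\|^{-1})$.
\end{proposition}

\begin{proof}
We may assume $h=\psi\otimes f$ with $\psi$ semi-invariant. Identify $\mf p$ with the Lie algebra $\mf b$ of upper triangular matrices. Let $w\in\bigwedge\mf b$ have weight $\nu$ under the diagonal torus, and put $\varphi=\psi(w)\otimes f\in\Pi$. The coefficient of $h$ belonging to $w$ is $c_G$, where for a standard parabolic subgroup $P$ we set
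\[
c_P(ua)=a^{-\nu}\varphi_P(ua\gamma).
\]

Suppose $c_P\ne0$. Then $P$ is relevant. The group $A_P$ grades $\bigwedge\mf p\cong\bigwedge((\mf p\cap\mf m)\oplus\mf n)$ by $K_M$-stable weight spaces. Let $\mathcal U$ be the one containing $w$. By (S1), the constant terms of $\psi(\mathcal U)\otimes \gamma f$ form a nonzero $K_M$-stable subspace of a sum of copies of $\sigma_{P,\infty}$. Lemma~\ref{lem:key} then shows that $\psi$ is nonzero on the intersection of $\mathcal U$ with the $\kappa$-eigenspace
\[
\ee\wedge\textstyle\bigwedge\bigl((\mf s\cap\mf m)\oplus(\mf l\cap\mf n)\bigr).
\]
The vector $\ee$ has $A_P$-weight $\lambda_P$. We conclude that
\begin{equation}\label{eq:positive}
(\nu-\lambda_P)|_{A_P}\ \text{ is a sum of roots of $A_P$ in $\mf n$.}
\end{equation}
If the sum is empty, then $\xi_\psi$ is nonzero on $\mf s\cap\mf m$. By Lemma~\ref{lem:J}, this cannot happen when $\xi_\psi\in J_{d,k}$ and $P\ne G$.

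Write $a=a'a''$, with $a''\in A_P$ and $(a')^\alpha=t_0$ for each simple root $\alpha$ outside $M$. Then $(a'')^\alpha\ge1$ for all simple roots, and
\begin{equation}\label{eq:scaling}
c_P(ua)=(a'')^{\lambda_P-\nu}\,c_P(ua').
\end{equation}
We show by induction on $\dim P$ that $c_P$ is bounded. By \eqref{eq:positive} and \eqref{eq:scaling}, it suffices to bound $c_P(ua')$. If $P$ is minimal, then $a'$ is fixed up to scalars and we are done. Otherwise, choose a simple root $\alpha$ of $M$ with $(a')^\alpha=\|a'\|$, and let $Q\subset P$ be obtained by removing $\alpha$. Approximation by constant terms \cite[I.2.10]{MW95} shows that $(\varphi_P-\varphi_Q)(ua'\gamma)$ decays faster than any power of $\|a'\|$. So $c_P(ua')=c_Q(ua')+O(1)$, which is bounded by induction.

Finally, let $\xi_\psi\in J_{d,k}$. Choose $\alpha$ with $a^\alpha=\|a\|$, and let $P$ be the corresponding maximal parabolic subgroup. Then $c_G-c_P$ decays faster than any power of $\|a\|$. If $c_P\neq0$, the sum in \eqref{eq:positive} is nonempty, so \eqref{eq:scaling} gives $c_P=O(\|a\|^{-1})$.
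\end{proof}

\subsection{Exact harmonic forms}

\begin{proposition}\label{prop:exact}
A form in $\cH$ is exact if and only if it lies in $\cJ^\perp$.
\end{proposition}

\begin{proof}
Suppose $h'\in\cH$ is exact. By Proposition~\ref{prop:growth} and Borel's theorem, $h'=d\beta$ with $\beta$ of logarithmic growth. For $h\in\cJ$, the coefficients of $h\wedge\bar\beta$ are $O(\|a\|^{-1/2})$, hence integrable against $du\prod_\alpha d\log a^\alpha$. Choose compactly supported cutoff functions $\chi_j$ exhausting $Y$ with uniformly bounded gradients. The coefficients of $d\chi_j$ are then uniformly bounded. Stokes' theorem and dominated convergence give
\[
(h,h')=\pm\lim_j\int_Yd\chi_j\wedge h\wedge\bar\beta=0 .
\]

For the converse, fix $\Pi$ and $k=k_1+k_2$, and let $P$ be the corresponding maximal parabolic subgroup. In the compact picture, the complexes $C(I(s)_\infty)$ have the same underlying finite-dimensional space. Their differentials are $d_s=d_1+(s-1)\,\epsilon\wedge(-)$, where $\epsilon$ is the $K$-invariant real $1$-cochain with values in $C^\infty(P(\R)\backslash G(\R))$ given by the differential of the inducing character.

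Expand the Eisenstein series of (S2) as $E(s)=(s-1)^{-1}\mathcal R+E_0+\cdots$. By (S2), the residue is a product $\mathcal R_\infty\otimes \mathcal R_f$ of surjections. If $\theta\in C(I(1)_\infty)$ is a cocycle and $f\in I(1)_f^{K_f}$, comparing constant Laurent coefficients in $d\circ E(s)=E(s)\circ d_s$ gives
\[
dE_0(\theta\otimes f)=\mathcal R_\infty(\epsilon\wedge\theta)\otimes \mathcal R_f f .
\]
Let $C'\subset C(\Pi_\infty)$ be the span of the elements $\mathcal R_\infty(\epsilon\wedge\theta)$, over all $(k_1,k_2)$ and all cocycles $\theta$. We have shown that $C'\otimes\Pi_f^{K_f}$ consists of exact forms. It remains to prove $(C')^\perp\subset C_J$. As $C'$ is $\iota$-stable, it suffices to consider a semi-invariant $\psi\in(C')^\perp$.

The Hermitian dual of $I(1)_\infty$ is $I(-1)_\infty$, the unnormalized induction of $\sigma_{P,\infty}$. Let $\mathcal R^*\colon\Pi_\infty\hookrightarrow I(-1)_\infty$ be the adjoint of $\mathcal R_\infty$, and let $\ev\colon\Pi_\infty\to\sigma_{P,\infty}$ be $\mathcal R^*$ followed by evaluation at the identity. Since $V_0$ is $K$-stable, $\ev(V_0)\ne0$. Lemma~\ref{lem:key} gives $\ev(v)\ne0$.

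The cochain $\epsilon\wedge \mathcal R^*\psi$ is orthogonal to all cocycles of $C(I(1)_\infty)$, so it is a coboundary. Evaluating at the identity, $\epsilon\wedge(\ev\circ\psi)$ is a coboundary in $C^*(\mf m\oplus\mf n,K_M^\circ;\sigma_{P,\infty})$. The line $\det(\mf u\cap\mf n)\subset\bigwedge\mf n$ consists of Lie algebra cycles, since $\mf u\cap\mf n$ is a nilpotent subalgebra. It is stable under $\mf q\cap\mf m$, so it generates an irreducible $\mf m$-module $F$ of cycles, with highest weight $\lambda_P$. Restriction to $F$ is therefore a chain map, with a shift of degree, to
\[
C^*(\mf m,K_M^\circ;F^*\otimes\sigma_{P,\infty}).
\]
This complex has zero differential by \cite[II.3.1]{BW}. Indeed, $A_P$ acts trivially on the coefficients, $\sigma_{P,\infty}$ is unitary up to a twist, and it has the same infinitesimal character as $F$.

So $\epsilon\wedge(\ev\circ\psi)$ vanishes on $\bigwedge(\mf p\cap\mf m)\wedge F$. Evaluate it on $\zeta\wedge\ee\wedge\eta$, where $\zeta\in\mf a_P$ satisfies $\epsilon(\zeta)=1$ and $\eta\in\bigwedge(\mf s_{d,k_1}\oplus\mf s_{d,k_2})$. We get $\xi_\psi(\eta)\ev(v)=0$. This holds for all $(k_1,k_2)$, so $\xi_\psi\in J_{d,k}$ by Lemma~\ref{lem:J}.
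\end{proof}

\begin{theorem}\label{thm:interior}
For every $K_f$, the harmonic projection $H_c^*(Y;\C)\to\cH$ has image $\cJ$, and
\[
H^*_!(Y;\C)\;\cong\;\bigoplus_{\substack{dk=g\\ d\ge3}}\ \bigoplus_{\tau\in\cS(d,k)}\Bigl(\frac{J_{d,k}}{J_{d,k}\cap J_{d,k}^\perp}\Bigr)^{\oplus(2-\delta)}\otimes\Speh(\tau,k)_f^{K_f},
\]
where an element of $J_{d,k}$ of degree $i$ has cohomological degree $r_{d,k}+i$.
\end{theorem}

\begin{proof}
Under Poincar\'e duality, harmonic projection is adjoint to the map $\cH\to H^*(Y;\C)$. The kernel of the latter is $\cJ^\perp$, so the image of the former is $\cJ$.

A compactly supported closed form differs from its harmonic projection by an $L^2$-limit of exact forms. The difference pairs to zero with $H_c^*(Y;\C)$, so it is exact. Hence $H_!^*(Y;\C)\cong\cJ/(\cJ\cap\cJ^\perp)$, and we apply Lemma~\ref{lem:pairing}. If $d\le2$, then $k\ge2$ and $J_{d,k}$ is generated by one element of square zero. So $J_{d,k}\subset J_{d,k}^\perp$, and these terms vanish.
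\end{proof}

\begin{corollary}\label{cor:third}
We have $H^i_!(Y)=0$ for $i<g(g+1)/6=(n+1)/3$.
\end{corollary}

\begin{proof}
If $k\le g/3$, then \eqref{eq:r} gives $r_{d,k}\ge\frac14(g+1)(g-k)\ge g(g+1)/6$.
\end{proof}

\begin{example}\label{ex:prime}
If $g$ is an odd prime, only $k=1$ occurs, and $\Omega_{g,1}$ is an exterior algebra on $(g-1)/2$ generators of degree one. So
\[
\dim H_!^{(g^2-1)/4+i}(X_g[m])=\binom{(g-1)/2}{i}\sum\nolimits_{\tau\in\cS(g,1)}\dim\tau_f^{K_m}.
\]
\end{example}

\section{Formality of the link of \texorpdfstring{$A_g[m]^\trop$}{Ag[m]trop}}\label{sec:formality}

Let $m\ge3$ and $X=X_g[m]$. We first show that the one-point compactification of $X$ is formal, and then transfer this to $L$.

\subsection{The open stratum}\label{sec:open}
Let $\mathcal N=\ker(H^*_c(X)\to H^*(X))$, and choose a graded complement $E\cong H^*_!(X)$. The product on $H_c^*(X)$ factors through $H^*(X)\otimes H_c^*(X)$, so $\mathcal N$ annihilates $H^*_c(X)$. The pairing $E\times E\to H^n_c(X)=\Q$ is perfect.

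Put $r=\lceil(n+1)/3\rceil\ge2$. By Corollary~\ref{cor:third} and duality, $E$ lies in degrees between $r$ and $n-r$. Since $2r>n-r$, we have $E\cdot E\subset\mathcal N$. So all triple products vanish, and as a non-unital algebra
\begin{equation}\label{eq:split}
H^*_c(X)=D\times V,\qquad D=E\oplus E\cdot E,
\end{equation}
where $V$ is a graded complement of $E\cdot E$ in $\mathcal N$ and has zero multiplication.

\begin{proposition}\label{prop:openformal}
Let $\overline X$ be the Borel--Serre compactification. The non-unital cdga $\mathcal I=\APL(\overline X,\partial\overline X)$ is formal.
\end{proposition}

\begin{proof}
We first realize $D$. Let $\mathcal M\to D$ be the augmentation ideal of the bigraded model of \cite[Section 3]{HS}. It is free on a space $Z_0\oplus Z_1\oplus\cdots$, with $Z_0=E$ and with $Z_j$ in degrees at least $(j+1)(r-1)+1$. The differential is decomposable, lowers the index $j$ by one, and is injective on $Z_j$ for $j>0$.

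We construct a map $f\colon\mathcal M\to\mathcal I$ one $Z_j$ at a time. Send $Z_0$ to representing cocycles. The map extends over $Z_1$ because $D$ is a subalgebra of $H^*(\mathcal I)$. For $j\ge2$, the obstruction to extending over $\zeta\in Z_j$ is the class of $f(d\zeta)$, which has degree at least $3r-1\ge n$. It vanishes for degree reasons unless $n=3r-1$, $j=2$, and $\deg\zeta=n-1$.

In that case $d$ embeds $Z_2^{n-1}$ in $E^r\otimes Z_1^{2r-1}$. The obstruction is a linear functional on this subspace, which we extend to the whole tensor product. By the duality between $E^r$ and $E^{2r-1}$, the extension is $a\otimes \zeta'\mapsto a\cdot\chi(\zeta')$ for a linear map $\chi\colon Z_1^{2r-1}\to E^{2r-1}$. Subtracting cocycles that represent $\chi$ from $f|_{Z_1^{2r-1}}$ removes the obstruction. So $f$ exists, and it induces the inclusion $D\subset H^*(\mathcal I)$.

We now add $V$. Represent a basis of $V$ by cocycles of $\mathcal I$, and choose primitives for them in $\APL(\overline X)$. Let $\mathcal C$ be the free unital cdga on symbols $b_i,db_i$ standing for these primitives and cocycles. Grade it as $\bigoplus_p\mathcal C^{(p)}$ by the number of factors $db_i$. Since $\mathcal I$ is an ideal of $\APL(\overline X)$, the map $(\Q\oplus\mathcal M)\otimes\mathcal C\to\APL(\overline X)$ restricts to
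\[
\mathcal M':=(\mathcal M\otimes\mathcal C)\oplus\mathcal C^{(\ge1)}\longrightarrow\mathcal I .
\]
By the Poincar\'e lemma, $H^*(\mathcal C)=\Q$, and the cohomology of $\mathcal C^{(\ge1)}$ is the space $V'$ of cocycles in $\mathcal C^{(1)}$. This contains $V$ as the span of the $db_i$.

Give $V'$ the zero multiplication and define $\mathcal M'\to D\times V'$ as follows. On $\mathcal M\otimes\mathcal C$, use $\mathcal M\to D$ and the augmentation of $\mathcal C$. On $\mathcal C^{(1)}$, use any graded retraction onto $V'$. On $\mathcal C^{(\ge2)}$, use zero. This is a surjective quasi-isomorphism of non-unital cdgas. The preimage $\mathcal M''$ of $D\times V$ is therefore quasi-isomorphic to $D\times V$. By \eqref{eq:split}, the map $\mathcal M''\to\mathcal I$ is a quasi-isomorphism too.
\end{proof}

\subsection{Inflation}
We compare $L$ with $L/\partial L$ by adding forms of rank one to the points of $\partial L$. Let $\cP$ be the poset of isotropic subspaces of $(\Z/m\Z)^{2g}$ of ranks $1,\dots,g-1$. For $W\in\cP$, let $L_W\subset\partial L$ be the subcomplex of forms whose support reduces into $W$. Put
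\[
T=\bigcup\nolimits_{W\in\cP}L_W\times B_W\;\subset\;\partial L\times B,
\]
and let $\cK$ be the double mapping cylinder of the projections $\partial L\leftarrow T\to B$.

\begin{lemma}\label{lem:inflate}
The inclusion $\partial L\to L$ extends to $\cK$, and the inclusion $\partial L\to\cK$ is zero on reduced rational homology.
\end{lemma}

\begin{proof}
Fix a continuous $\Gamma[m]$-invariant normalization of the scale of forms. Consider a point $(Q,\sum_ib_i\bar v_i)$ of $T$, and lift $Q$ to $\widetilde Q\in\widetilde L$. By \cite[Lemmas 2.8 and 4.3]{ABBCV26}, the $\bar v_i$ have integral lifts $v_i$ that extend a basis of the support of $\widetilde Q$ to a basis of an isotropic subspace. The same lemmas show that the tuple $(\widetilde Q,v_i)$ is unique up to $\Gamma[m]$. Hence
\[
(1-s)\,\widetilde Q+s\sum\nolimits_ib_i\,v_iv_i^t\qquad(0\le s\le1)
\]
is a well-defined point of $L$, independent of $Q$ when $s=1$. On a closed cell of $T$ we may use fixed lifts, and the formula then takes values in one rational polyhedral cone. So it defines a continuous map $\cK\to L$.

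For the second assertion, write $\Delta$ for the order complex and consider
\[
\widehat T=\bigcup\nolimits_{W\in\cP}L_W\times\Delta(\cP_{\ge W}).
\]
The projection $\widehat T\to\partial L$ is a homology isomorphism, since over each open cell it is a product with a cone. Assign to a simplex $W_0<\dots<W_j$ of $\Delta(\cP)$ the subcomplex $B_{W_0}$. As $j\le g-1-\operatorname{rank}W_0$, this subcomplex is $(j-1)$-acyclic by Lemma~\ref{lem:bases}. By induction on $j$, there is an augmentation-preserving chain map $\beta\colon C_*(\Delta(\cP))\to C_*(B)$ that sends each simplex into its assigned subcomplex.

Now $1\otimes\beta$ maps $C_*(\widehat T)$ to $C_*(T)$, compatibly with the projections to $\partial L$. Its composite with the projection to $B$ factors through $\beta$. But $\beta$ is zero on reduced homology, because $\dim\Delta(\cP)=g-2$ and $B$ is $(g-2)$-acyclic. So every reduced class of $\partial L$ lifts to a class of $T$ that dies in $B$. Such a class dies in $\cK$.
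\end{proof}

\begin{proposition}\label{prop:surj}
The ring map $H^*_c(L^\circ)\to\widetilde H^*(L)$ is surjective, and its kernel contains no nonzero sum of products.
\end{proposition}

\begin{proof}
We have $H_c^*(L^\circ)=H^*(L,\partial L)$. By Lemma~\ref{lem:inflate}, the map is surjective, its kernel is $\widetilde H^{*-1}(\partial L)$, and this kernel injects into $H^*(\cK,\partial L)$.

By Section~\ref{sec:open}, we need only consider products of classes of degree at least $g(g+1)/6$. For $g\ge4$ this exceeds $g-1=\dim B$. So the images of these classes in $H^*(\cK,\partial L)$ lift to $H^*(\cK,\partial L\sqcup B)$. The quotient $\cK/(\partial L\sqcup B)$ is a suspension, so their products vanish. For $g=3$, products have degree at least $4$, while the kernel lies in degrees at most $\dim\partial L+1=3$.
\end{proof}

\begin{theorem}\label{thm:formal}
For $g\ge3$ and $m\ge1$, the space $LA_g[m]^\trop$ is simply connected and formal. Every product of three rational cohomology classes of positive degree is zero.
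\end{theorem}

\begin{proof}
Simple connectivity is Lemma~\ref{lem:pi1}. Let $m\ge3$. The quotient $L/\partial L$ is a wedge of copies of $\overline X/\partial\overline X$, so $\APL(L,\partial L)$ is formal by Proposition~\ref{prop:openformal}. By Proposition~\ref{prop:surj}, the kernel of $H_c^*(L^\circ)\to\widetilde H^*(L)$ has a graded complement $H'$ that contains all products. Then $H'$ is a subalgebra, and the composite
\[
H'\subset H^*_c(L^\circ)\simeq\APL(L,\partial L)\longrightarrow\APL(L,\mathrm{pt})
\]
is an isomorphism in the homotopy category of non-unital cdgas. Adjoining units shows that $L$ is formal. Triple products vanish by \eqref{eq:split}.

For $m\le2$, the link is a quotient of $LA_g[4]^\trop$ by a finite group, so it is modeled by the subalgebra of invariant forms. Averaging is a module retraction onto this subalgebra, and formality passes to a sub-cdga admitting such a retraction \cite{MSZ}.
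\end{proof}

\section{Homotopy type of the link of \texorpdfstring{$A_g[m]^\trop$}{Ag[m]trop}}\label{sec:homotopy}

Let $X=X_g[m]$. By Section~\ref{sec:formality}, for $m\geq 3$ the rational homotopy type of $L$ is determined by its Betti numbers and by the product $H_!^*(X)\otimes H^*_!(X)\to H_c^*(X)$.

\subsection{Cup products}
Let $\omega_5,\omega_9,\dots$ be the invariant forms on $X$ given by $\tr(Z^5),\tr(Z^9),\dots$ on $\mf p$. By Li--Sun \cite[Section 1.2]{LS}, the monomials in these forms are a basis of $H^j(X;\C)$ for $j\le g-2$. Their restrictions to $\mf s_{d,k}$ are
\begin{equation}\label{eq:restrict}
\omega_i|_{\mf s}=2\sum\nolimits_bx_i^{(b)}+\delta\,y_i\quad\text{if } i\le2k-1,\qquad \omega_i|_{\mf s}=0\quad\text{otherwise.}
\end{equation}
By Poincar\'e duality, the next proposition determines all products in degrees greater than $n-g+1$.

\begin{proposition}\label{prop:cup}
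Let $h,h'\in\cJ$, and let $\omega$ be a monomial in the $\omega_i$. The product $[h]\cdot[\overline{h'}]\in H^*_c(X;\C)$ pairs with $\omega$ to give $(h,h'\wedge\omega)$. This is zero if $h$ and $h'$ lie in different summands $\Omega_{d,k}\otimes\Pi_f^{K_m}$ of $\cH$. If $h=\xi\otimes f$ and $h'=\xi'\otimes f'$ lie in the same summand, it is a nonzero constant times
\[
\langle f,f'\rangle\int\xi\wedge\overline{\xi'}\wedge\omega|_{\mf s}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:interior}, $h$ is the harmonic projection of a compactly supported closed form $\tilde h$. The pairing is $\int\tilde h\wedge\overline{h'}\wedge\omega$. This equals $(h,h'\wedge\omega)$ because $h'\wedge\omega\in\cH$. Now apply Lemma~\ref{lem:pairing}.
\end{proof}

\begin{corollary}\label{cor:good}
If $g$ is a prime, twice a prime, $8$, or $9$, then every product of degree less than $n$ in $H^*_c(X)$ is zero.
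\end{corollary}

\begin{proof}
For these $g$, a factorization $g=dk$ with $d\ge3$ has $k\le2$ or $(d,k)=(3,3)$. If an interior class of degree $q$ comes from $\xi\in J_{d,k}$, then $n-2q=\dim\mf s-2\deg\xi$. By \eqref{eq:dims} and Definition~\ref{def:J}, this number is at most
\[
(g-1)/2\ \text{ if }k=1,\qquad g-4\ \text{ if }k=2,\qquad 4\ \text{ if }(d,k)=(3,3).
\]
So a nonzero product has degree $n-j$ with $j\le g-2$, and with $j\le4$ if $g=9$. It is detected by a monomial $\omega$ of degree $j$. Suppose $j>0$. If $g=9$, there is no such monomial. Otherwise $k\le2$, so $\omega|_{\mf s}=0$ by \eqref{eq:restrict}, and Proposition~\ref{prop:cup} applies.
\end{proof}

\begin{corollary}\label{cor:bad}
Suppose $g=dk$ with $d\ge3$ and $k\ge4$, and that $\Speh(\tau,k)_f^{K_m}\ne0$ for some $\tau\in\cS(d,k)$. Then $H_c^*(X)$ has a nonzero product in degree $n-5$.
\end{corollary}

\begin{proof}
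The generators $x_5^{(1)}$ and $\xi=x^{(1)}_{2k-1}$ are distinct. Let $\xi'$ be the product of all the other generators. Since $d\ge3$, it is divisible by $x^{(2)}_{2k-1}$, by $y_{2k-1}$, or by $\pf\wedge y_{2k-3}$. So $\xi,\xi'\in J_{d,k}$. Each generator is real up to a scalar, so \eqref{eq:restrict} gives $\int\xi\wedge\overline{\xi'}\wedge\omega_5|_{\mf s}\ne0$.
\end{proof}

\subsection{Wedges of manifolds}

\begin{lemma}\label{lem:obstruction}
Suppose that the reduced real cohomology ring of a space has these properties:
\begin{enumerate}
\item all triple products vanish;
\item every homogeneous class that has a nonzero product has one in degree $n$;
\item some product in degree less than $n$ is nonzero.
\end{enumerate}
Then it is not the reduced cohomology ring of a wedge of closed oriented manifolds.
\end{lemma}

\begin{proof}
Suppose it were. The product in (3) has a nonzero component on one of the manifolds. By (2), that manifold has dimension at least $n$. Poincar\'e duality then extends the product to a nonzero triple product, contradicting (1).
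\end{proof}

\begin{theorem}\label{thm:main}
Let $g\ge3$.
\begin{enumerate}
\item[(a)] Suppose $g$ is a prime, twice a prime, $8$, or $9$. For every $m\ge3$ there is a real homotopy equivalence
\begin{equation}\label{eq:main}
LA_g[m]^\trop\;\simeq\;\Bigl(\bigvee_{i=1}^{\pi_{g,m}}\Sigma_{g,m}\Bigr)\vee\Bigl(\bigvee_j S^{n_j}\Bigr)
\end{equation}
for finitely many integers $2\le n_j<n$. If $g\not\equiv1 \pmod 8$, there is such a rational homotopy equivalence.
\item[(b)] For every other $g$ there is an $m_0\ge3$ such that, whenever $m_0\mid m$, the real cohomology ring of $LA_g[m]^\trop$ is not that of any wedge of closed oriented manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) With $r$ as in Section~\ref{sec:open}, the manifold $\Sigma_{g,m}$ is $(r-1)$-connected of dimension $n\le4r-2$, hence formal \cite{TMiller}. So both sides of \eqref{eq:main} are simply connected and formal, and it suffices to compare their cohomology rings.

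The kernel in Proposition~\ref{prop:surj} maps to zero in $H^*(L^\circ)$ and lies in degrees at most $n-g+1$. By Corollary~\ref{cor:good}, the ring $\widetilde H^*(L)$ is therefore the product of $\pi_{g,m}$ copies of $E\oplus H^n_c(X)$ and an algebra with zero multiplication. The last factor is the reduced cohomology of a wedge of spheres. The ring $E\oplus H_c^n(X)$ is determined by the perfect pairing on $E\cong H_!^*(X)$. It is isomorphic to $\widetilde H^*(\Sigma_{g,m})$ provided that the form on $H_!^{n/2}(X)$ is hyperbolic.

This is automatic unless $4\mid n$, that is, unless $g\equiv1$ or $6\pmod8$. It suffices to span $H_!^{n/2}(X)$ by two isotropic subspaces. If $g$ is even, then $\mathrm{diag}(-1,1,\dots,1)$ induces an orientation-reversing involution of $X$, and its two eigenspaces do this over $\Q$. For any $g$ and any $d\ge3$, the algebra $\Omega_{d,k}$ has a real generator $x$ of degree one. We have $J_{d,k}=J'\oplus (x\wedge J')$, where $J'$ is spanned by the monomials of $J_{d,k}$ not involving $x$. Both summands are isotropic. By Theorem~\ref{thm:interior} and Lemma~\ref{lem:pairing}, the form has signature zero, so it is hyperbolic over $\R$.

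(b) The remaining $g$ are exactly those of the form $dk$ with $d\ge3$ and $k\ge4$. Choose a newform of weight $k+1$ without complex multiplication. Its $(d-1)$st symmetric power is cuspidal automorphic \cite{NT}, and its unitary normalization is some $\tau\in\cS(d,k)$. For some $m_0\ge3$, the space of vectors in $\Speh(\tau,k)_f$ fixed by the principal congruence subgroup of level $m_0$ is nonzero. The group $K_{m_0}$ acts on this space through the determinant. After twisting $\tau$ by a Dirichlet character, there is thus a nonzero vector fixed by $K_{m_0}$, and hence by $K_m$ whenever $m_0\mid m$.

For these $m$, the ring $\widetilde H^*(L;\R)$ satisfies Lemma~\ref{lem:obstruction}. Property (1) is part of Theorem~\ref{thm:formal}. Properties (2) and (3) hold in $H_c^*(L^\circ)$, by duality for interior cohomology and by Corollary~\ref{cor:bad}, and they pass to $L$ by Proposition~\ref{prop:surj}.
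\end{proof}

\subsection{The case \texorpdfstring{$g=3$}{g=3}}
Let $m\ge3$. Write $h$ for the genus of the modular curve $X(m)$ and $\nu$ for its number of cusps. Let $c=\sum_{\tau\in\cS(3,1)}\dim\tau_f^{K_m}$, which is the dimension of the cuspidal cohomology of $\SL_3(\Z)[m]$ in degree $2$. By \cite[Proposition 2.6]{ABBCV26} and a count modulo $m$, the numbers of $\Gamma[m]$-orbits of isotropic subspaces of ranks $1,2,3$ are
\[
t_1=\tfrac{m^6}2\prod_{p\mid m}(1-p^{-6}),\quad t_2=\tfrac{m^8}2\prod_{p\mid m}(1+p^{-2})(1-p^{-6}),\quad t_3=\tfrac{m^7}2\prod_{p\mid m}(1+p^{-3})(1-p^{-4}).
\]
Put $u=\frac{m^3}2\prod_{p\mid m}(1-p^{-3})$ and $b=u(\nu+4h-2)+1$.

\begin{corollary}\label{cor:g3}
For $m\ge3$ there is a rational homotopy equivalence
\[
LA_3[m]^\trop\;\simeq\;\Bigl(\bigvee^{t_3}(S^2\times S^3)^{\#c}\Bigr)\vee\Bigl(\bigvee^{s_2}S^2\Bigr)\vee\Bigl(\bigvee^{s_3}S^3\Bigr),
\]
where $s_2=t_3b-t_2(2h+\nu-1)+t_1-1$ and $s_3=t_3(b-1)-t_2$.
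\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Example~\ref{ex:prime}, only the Betti numbers are needed. The boundary $\partial\overline X$ has $2u$ maximal faces, which are torus bundles over the open modular curve. They are glued along $u\nu$ Heisenberg manifolds according to a connected graph; compare \cite{LSch}. Each maximal face has the same $H^1$ as its base, and the two faces meeting a Heisenberg manifold restrict to independent lines in its $H^1$. Mayer--Vietoris gives
\[
\dim H^1(\partial\overline X)=(u\nu-2u+1)+2u\cdot2h=b .
\]
We have $H^1(X)=H^4(X)=0$ and $\chi(X)=0$. So $H_c^2(X)$ and $H^3_c(X)$ have dimensions $c+b$ and $c+b-1$.

The complex $\partial L$ is connected and consists of $t_2$ copies of $X(m)$, whose cusps are identified to $t_1$ points. Its first two positive-degree Betti numbers are $t_2(2h+\nu-1)-t_1+1$ and $t_2$. Now use the exact sequences $0\to\widetilde H^{i-1}(\partial L)\to H^i_c(L^\circ)\to\widetilde H^i(L)\to0$ from Proposition~\ref{prop:surj}.
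\end{proof}

\begin{example}
For $m=3$ we have $b=27$. This equals $\dim H^3(\SL_3(\Z)[3])$ by \cite{LSz}, so $c=0$. Thus $LA_3[3]^\trop$ is rationally a wedge of $19683$ copies of $S^2$, $25480$ copies of $S^3$, and $1120$ copies of $S^5$.
\end{example}

\subsection{The case \texorpdfstring{$m=1$}{m=1}}

\begin{corollary}\label{cor:level1}
For $3\le g\le25$, the link $LA_g^\trop$ is rationally a wedge of spheres, possibly an empty one. The link $LA_{33}^\trop$ does not have the real cohomology ring of a wedge of closed oriented manifolds.
\end{corollary}

\begin{proof}
Take invariants under $\Sp_{2g}(\Z/3\Z)$ in Proposition~\ref{prop:surj}. We obtain a surjection from the $\GL_g(\Z)$-invariant part of $H_c^*(X_g[1])$ to $\widetilde H^*(LA_g^\trop)$, which is injective on sums of products. Only everywhere unramified $\tau$ contribute to $H^*_!(X_g[1])$.

Let $g\le25$. There are no such $\tau$ with $k=1$, since the cuspidal cohomology of $\SL_g(\Z)$ vanishes for $1<g<27$ \cite{SMiller}. If $k\ge2$, then $\tau$ has motivic weight $g-k\le22$. By \cite[Theorem F]{CL}, the only possibilities with $d\ge3$ are $\Sym^2\Delta$, for $\Delta$ the cusp form of weight $12$, and four representations of $\GL_4$. Twice the positive entries of the infinitesimal characters of those four are $(19,7)$, $(21,5)$, $(21,9)$, and $(21,13)$, and none of these is of the form $(3k,k)$. The representation $\Sym^2\Delta$ lies in $\cS(3,11)$, so it requires $g=33$. Hence $H^*_!(X_g[1])=0$, all products vanish, and Theorem~\ref{thm:formal} gives the first assertion.

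For $g=33$, the group $\GL_g(\Z)=\SL_g(\Z)\times\{\pm1\}$ acts trivially on $X_g[1]$. Apply Corollary~\ref{cor:bad} to $\tau=\Sym^2\Delta$, and then Lemma~\ref{lem:obstruction}.
\end{proof}

\end{document}
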